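# The n-letter Markov chain converges at rate (log k)/√n

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Ulukus asked which laws of (X,Y) are compatible with a Markov chain X → Uⁿ → Vⁿ → Y over an i.i.d. source as n → ∞, and gave a spectral necessary condition. We give a hierarchy of finite-letter conditions that is both necessary and sufficient, and we determine how fast it converges. For k-ary outputs, every limiting law is within O((log k)/√n) in total variation of an n-letter law. So O(ε⁻² log² k) letters suffice for accuracy ε. The best previous bound was polynomial in k/ε, with a source-dependent exponent. We prove a matching lower bound for every source with maximal correlation strictly between 0 and 1, for all n up to a fixed power of k.

## 1. The problem and the results

Let P be a law on a finite set 𝒰×𝒱 with positive marginals μ and ν. Let Ω be its support and α its smallest positive mass. Let 1 = λ₁(P) ≥ λ₂(P) ≥ … be the singular values of the matrix $P(u,v)/\sqrt{\mu(u)\nu(v)}$. The maximal correlation is ρ = λ₂(P). Logarithms are natural, and $d_{TV}=\frac12\|\cdot\|_1$.

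Let $\mathcal S_n$ be the set of laws on [k]×[k] of pairs with X → Uⁿ → Vⁿ → Y, where $(U^n,V^n)\sim P^{\otimes n}$. These are the matrices $\mathbb E[f(U^n)\otimes g(V^n)]$, where f and g take values in the probability simplex on [k]. The sets $\mathcal S_n$ are compact and increasing. Let $\mathcal S_\infty$ be the closure of their union, and put

$$\delta_n(k)=\max_{Q\in\mathcal S_\infty}d_{TV}(Q,\mathcal S_n),\qquad n_P(k,\varepsilon)=\min\{n:\delta_n(k)\le\varepsilon\}.$$

Describing $\mathcal S_\infty$ is the problem posed in [1]. It is now called non-interactive simulation.

### Previous results

Building on Witsenhausen [2], Kang and Ulukus [1] proved that λᵢ(Q) ≤ ρ for all i ≥ 2 and all n-letter laws Q. They also proved a version conditioned on finitely many source letters. Their binary example shows that the condition is not sufficient. Further necessary conditions come from hypercontractivity [3] and Φ-entropies [4].

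Outer bounds that converge to $\mathcal S_\infty$ come from bounds on $n_P$.

- Ghazi, Kamath and Sudan [5] gave a computable bound for k = 2. De, Mossel and Neeman [6] gave one for all k.
- Ghazi, Kamath and Raghavendra [7] proved $n_P\le\exp(\mathrm{poly}_P(k/\varepsilon))$.
- The best bound I know is Wang's [8]: $n_P\le C_P(k^2/\varepsilon)^{A_P}$, with a source-dependent exponent. For k = 2, Wang obtains any exponent above 2q(4q−3)/(q−2)², where q > 2 is a hypercontractive exponent of P. This always exceeds 8 and is unbounded as q ↓ 2.

For Gaussian sources, Heilman and Tarter [9] showed that k² samples suffice exactly. For finite sources, I know of no earlier lower bound that grows faster than log(k/ε); see [10] for a logarithmic one for deterministic protocols.

### New results

**Theorem 1.** For every finite source, every k ≥ 2 and every n ≥ 1,

$$\delta_n(k)\le\varepsilon_n:=\frac{150}{\alpha^{3}}\cdot\frac{\log k}{\sqrt n}.$$

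If ρ < 1, the same bound holds jointly with any number j of source letters. That is, given $X\to U^N\to V^N\to Y$ with N ≥ j, there is a chain $X'\to U^{j+n}\to V^{j+n}\to Y'$ such that the laws of $(U^j,V^j,X,Y)$ and $(U^j,V^j,X',Y')$ are within $\varepsilon_n$ in total variation.

Each inequality $d_{TV}(Q,\mathcal S_n)\le\varepsilon_n$ is thus a computable necessary condition, and together they are sufficient:

$$Q\in\mathcal S_\infty\iff d_{TV}(Q,\mathcal S_n)\le\varepsilon_n\ \text{ for all }n.$$

**Theorem 2.** If 0 < ρ < 1, there are c > 0 and k₀, depending only on P, such that

$$\delta_n(k)\ge c\min\Big\{1,\frac{\log k}{\sqrt n}\Big\}\qquad\text{for all }k\ge k_0\text{ and }1\le n\le k^{c}.$$

**Corollary.** For every finite source and 0 < ε < 1, $n_P(k,\varepsilon)=O(\alpha^{-6}\varepsilon^{-2}\log^2k)$. If 0 < ρ < 1, there is c′ > 0 such that, for large k and $k^{-c'}\le\varepsilon\le c'$,

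$$n_P(k,\varepsilon)=\Theta_P\!\left(\frac{\log^2k}{\varepsilon^2}\right).$$

Compared with [8], the dependence on k is exponentially smaller, and the exponent of 1/ε is 2 for every source. The lower bound shows that producing log k output bits can require order log² k source letters.

### Methods and credit

For Theorem 1, the parties stretch n letters into N letters by bootstrap resampling with a shared seed. We then fix the seed using mean and variance estimates. This plan follows the Gaussian projection argument of [7], and random hashing of coordinates also appears in [11]. We work directly on the finite source, with no regularity lemma or invariance principle.

The variable W below is the dependency-breaking device from parallel repetition [12]. Lemma 3 is related to the bounds of [13] for binary symmetric and Gaussian sources.

Theorem 2 uses a nearest-codeword protocol, as in [14]. It also uses the observation in [1] that the second singular value of $P^{\otimes n}$ has multiplicity linear in n.

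## 2. Standard tools

**Hypercontractivity.** For a function h on a product space, let $h=\sum_Ah_A$ be its Efron–Stein decomposition, and put $w_d(h)=\sum_{|A|=d}\|h_A\|_2^2$. On Gaussian space, use Hermite degree instead. For θ ∈ [0,1], the noise operator $\Gamma_\theta$ multiplies the degree-d part by $\theta^d$. It is a self-adjoint Markov operator.

Suppose every atom of every factor has mass at least β. The general hypercontractivity theorem [15, Ch. 10] gives $\|\Gamma_{\sqrt r}h\|_2\le\|h\|_p$ for 1 < p < 2 and r ≤ β(p−1). By Nelson's theorem [15, Ch. 11], this also holds on Gaussian space for any β ≤ 1. Hence, if 0 ≤ h ≤ 1 and 𝔼h = q > 0,

$$\sum_d r^dw_d(h)\le q^{\,2-2r/\beta}\qquad(0\le r\le1).\tag{1}$$

For 0 < r < β, take p = 1 + r/β. The other cases are trivial.

**Gaussian facts** [16, 17]. Let Z be a standard Gaussian vector.

- (G1) If Φ is K-Lipschitz, each one-sided deviation of Φ(Z) from its mean by t has probability at most $e^{-t^2/2K^2}$.
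- (G2) An a×m standard Gaussian matrix has expected operator norm at most $\sqrt a+\sqrt m$.
- (G3) (Maurey–Pisier) For Lipschitz Φ, $\mathbb Ee^{\lambda(\Phi(Z)-\mathbb E\Phi)}\le\mathbb Ee^{\pi^2\lambda^2|\nabla\Phi(Z)|^2/8}$.

**Correcting a marginal.** For laws π and π′ on a finite set, a maximal coupling gives a channel that maps π to π′ and changes its input with probability $d_{TV}(\pi,\pi')$.

**The variable W.** For each coordinate i, toss an independent fair coin. Let $W_i$ record the coin, together with $U_i$ on heads and $V_i$ on tails. Given $W=(W_i)_i$, all the letters $U_i$ and $V_i$ are mutually independent.

Finally, ρ < 1 exactly when the bipartite graph with edge set Ω is connected [2].

## 3. Proof of Theorem 1

Suppose first that ρ = 1. Each letter then gives the parties a common bit whose two values have probability at least α. A string of n such bits has atoms of mass at most $e^{-\alpha n}$. By rounding, it generates any law on [k]² to within

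$$\min\{1,k^2e^{-\alpha n}\}\le2\sqrt{\log k/(\alpha n)}\le\varepsilon_n.$$

From now on, ρ < 1. Fix N and strategies f, g on N letters. For any source P′ on 𝒰×𝒱, write

$$Q[P']=\mathbb E_{P'^{\otimes N}}[f(U^N)\otimes g(V^N)].$$

It suffices to approximate Q[P] to within $\varepsilon_n$, whatever N is.

### 3.1 Changing the source

**Lemma 3.** If P′ has the same marginals as P and P′ ≥ P/2, then

$$\|Q[P']-Q[P]\|_1\le8\alpha^{-2}\,\|P'-P\|_1\log k .$$

*Proof.* Put Δ = P′ − P and $P_t=P+t\Delta$. Fix t ∈ [0,1], run the protocol on the source $P_t$, and form W.

Let $p_i(u)$ be the law of X given $U_i=u$ and $W_{-i}$. Let $q_i(v)$ be the law of Y given $V_i=v$ and $W_{-i}$. The product rule and conditional independence give

$$\frac{d}{dt}Q[P_t]=\sum_{i=1}^N\sum_{u,v}\Delta(u,v)\,\mathbb E[p_i(u)\otimes q_i(v)].$$

The rows and columns of Δ sum to zero. So we may replace $p_i(u)$ by $p_i(u)-p_i(u_0)$ and $q_i(v)$ by $q_i(v)-q_i(v_0)$, for fixed u₀ and v₀. Thus

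$$\Big\|\frac d{dt}Q[P_t]\Big\|_1\le\|\Delta\|_1\sum_i\mathbb E[a_ib_i],\tag{2}$$

where $a_i=\max_{u,u'}\|p_i(u)-p_i(u')\|_1$, and $b_i$ is defined likewise from $q_i$.

Let $\bar p_i(v)=\sum_uP_t(u|v)p_i(u)$. Since $P_t\ge\alpha/2$ on Ω, Pinsker's inequality gives

$$I(X;U_i|W)=\frac12\sum_{u,v}P_t(u,v)\,\mathbb E\,\mathrm{KL}\big(p_i(u)\,\|\,\bar p_i(v)\big)\ge\frac\alpha8\,\mathbb E\sum_{(u,v)\in\Omega}\|p_i(u)-\bar p_i(v)\|_1^2 .$$

Any u and u′ are joined by a simple path with edges in Ω, so $a_i\le\sum_{\Omega}\|p_i(u)-\bar p_i(v)\|_1$. Since |Ω| ≤ 1/α, Cauchy–Schwarz gives $\mathbb Ea_i^2\le8\alpha^{-2}I(X;U_i|W)$.

The $U_i$ are independent given W, so

$$\sum_iI(X;U_i|W)\le I(X;U^N|W)\le\log k.$$

Therefore $\sum_i\mathbb Ea_i^2\le8\alpha^{-2}\log k$, and the same holds for the $b_i$. Apply Cauchy–Schwarz in (2) and integrate over t. ∎

### 3.2 Resampling from a type class

**Lemma 4.** Let τ be the type (empirical law) of a string in Ωⁿ, with τ ≥ β > 0 on Ω. Let $h:\Omega^N\to[0,1]$ have mean q under $\tau^{\otimes N}$. Let S be uniform on the strings of type τ, and for $R\in[n]^N$ put

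$$H(R)=\mathbb E_S\,h(S_{R_1},\dots,S_{R_N}).$$

Then, for uniform R,

$$\mathbb E_R|H(R)-q|\le\frac{8\,q\log(e/q)}{\beta^3\sqrt n}.$$

*Proof.* We may assume q > 0. For fixed S, the letters $S_{R_i}$ are i.i.d. with law τ, so 𝔼H = q.

*The variance has no degree-one term.* Let S′ be an independent copy of S, and let J be the joint type of (S,S′). For fixed S and S′, the pairs $(S_{R_i},S'_{R_i})$ are i.i.d. with law J.

Both marginals of J equal τ. Its conditional expectation operator on L²(τ) therefore fixes constants and restricts to a contraction $D_J$ of the mean-zero functions. Hence

$$\operatorname{Var}H=\mathbb E_J\sum_{A\ne\emptyset}\langle h_A,D_J^{\otimes A}h_A\rangle .$$

The operator $D_J$ is linear in J, and 𝔼J = τ⊗τ. So $\mathbb ED_J=0$, and the terms with |A| = 1 vanish. With $r=\|D_J\|_{op}\le1$,

$$\operatorname{Var}H\le\mathbb E\sum_{d\ge2}r^dw_d(h).$$

Put ℓ = (2/β) log(e/q) ≥ 2. By (1), $\sum_dx^dw_d(h)\le q^2e^{\ell x}$ for all x ∈ [0,1]. If r ≤ 1/ℓ, use this at x = 1/ℓ, together with $r^d\le(\ell r)^2\ell^{-d}$ for d ≥ 2. Otherwise use it at x = r. The two cases give

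$$\operatorname{Var}H\le e\,q^2\,\mathbb E\big[(\ell r)^2e^{\ell r}\big].\tag{3}$$

*The size of r.* Put $\xi_{zz'}=J(z,z')-\tau(z)\tau(z')$. The count nJ(z,z′) is hypergeometric, so Hoeffding's inequality [18] gives $\Pr(|\xi_{zz'}|\ge t)\le2e^{-2nt^2}$. Integrating, $\mathbb Ee^{n\xi_{zz'}^2}\le3$.

Bounding r by the Hilbert–Schmidt norm and using |Ω| ≤ 1/β,

$$r^2\le\sum_{z,z'}\frac{\xi_{zz'}^2}{\tau(z)\tau(z')}\le\frac{1}{\beta^{4}|\Omega|^2}\sum_{z,z'}\xi_{zz'}^2 .$$

By Jensen's inequality, $y=\beta^2\sqrt n\,r$ satisfies $\mathbb Ee^{y^2}\le3$.

Let $\eta=\ell/(\beta^2\sqrt n)$, so that ℓr = ηy. If η ≤ 1, then (3) and the elementary bound $y^2e^y\le1.2\,e^{y^2}$ give Var H ≤ 16q²η². If η > 1, use 𝔼|H − q| ≤ 2q. In both cases 𝔼|H − q| ≤ 4qη, as claimed. ∎

### 3.3 The n-letter protocol

For $R\in[n]^N$, define a protocol on n letters. Alice proceeds as follows.

1. She computes the type $\tau_U$ of Uⁿ and chooses a channel, depending only on $\tau_U$, that corrects $\tau_U$ to μ.
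2. She passes each of $U_{R_1},\dots,U_{R_N}$ independently through this channel.
3. She applies f to the result.

Bob does the same with Vⁿ, ν and g. Let $Q_R\in\mathcal S_n$ be the output law. We show that, for uniform R,

$$\mathbb E_R\,d_{TV}(Q_R,Q[P])\le\varepsilon_n.\tag{4}$$

Let τ be the joint type of the n source letters. Let $Q_{R,\tau}$ be the output law given τ, so that $Q_R=\mathbb E_\tau Q_{R,\tau}$. Let $P_\tau$ be the image of τ under the two correcting channels. It has marginals μ and ν, and

$$\|P_\tau-P\|_1\le\|\tau_U-\mu\|_1+\|\tau_V-\nu\|_1+\|\tau-P\|_1\le3\|\tau-P\|_1 .$$

Also $\mathbb E\|\tau-P\|_1\le\sum_{z\in\Omega}\sqrt{P(z)/n}\le(\alpha n)^{-1/2}$.

Call τ *good* if ‖τ − P‖₁ ≤ α/6. A good τ satisfies τ ≥ α/2 on Ω and $P_\tau\ge P/2$. By the triangle inequality, $\mathbb E_R\|Q_R-Q[P]\|_1$ is at most the sum of the following three contributions.

*Bad types.* By Markov's inequality, they contribute at most

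$$12\alpha^{-3/2}n^{-1/2}\le18\alpha^{-3}n^{-1/2}\log k.$$

*Bias.* By Lemma 3,

$$\mathbb E_\tau\big[\mathbf 1_{\rm good}\,\|Q[P_\tau]-Q[P]\|_1\big]\le24\alpha^{-3}n^{-1/2}\log k .$$

*Fluctuation.* Fix a good τ. This fixes both channels, and the source string is uniform on its type class. For each (x,y), let h(z) be the probability of the output (x,y) when the resampled string is $z\in\Omega^N$.

In Lemma 4, with β = α/2, we then have $q=q_{xy}:=Q[P_\tau](x,y)$ and $H(R)=Q_{R,\tau}(x,y)$. Since $\sum_{x,y}q_{xy}\log(e/q_{xy})\le1+2\log k\le3.5\log k$,

$$\mathbb E_R\|Q_{R,\tau}-Q[P_\tau]\|_1\le224\alpha^{-3}n^{-1/2}\log k .$$

As (18 + 24 + 224)/2 < 150, this proves (4). Some fixed R therefore achieves error at most $\varepsilon_n$.

For the last assertion of the theorem, note that each party's new strategy depends only on R and on that party's old strategy. Apply the construction to $f(u^j,\cdot)$ and $g(v^j,\cdot)$, with the same R for all prefixes. Average (4) over $(u^j,v^j)\sim P^{\otimes j}$, and then fix R. ∎

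## 4. Proof of Theorem 2

We attach vectors in $\mathbb R^m$ to the output symbols, with m a large multiple of n. For our target law, the cross-moment matrix of these vectors is close to a multiple of the identity and has almost the largest possible nuclear norm. An n-letter law can approach that norm only if its matrix is close to one of rank O(n). A truncation argument turns this difference into a gap in total variation.

Write $\|\cdot\|_*$ for the nuclear norm. For random vectors, write $\|\xi\|=(\mathbb E|\xi|^2)^{1/2}$. Then

$$\|\mathbb E\,\xi\zeta^{\mathsf T}\|_*\le\|\xi\|\,\|\zeta\|.\tag{5}$$

**Parameters.** Let b be the multiplicity of the singular value ρ of P. Let σ < ρ be the maximum of ρ² and all singular values of P that are smaller than ρ. Put γ = ρ − σ and B = 64/γ.

Choose θ < 1 close to 1 and a large integer κ ≥ 12 so that θ² ≥ (1+ρ²)/2 and

$$2\rho\Big(1-\frac{1+b}\kappa\Big)-6\sqrt{1-\theta}-\frac{2\sigma}{\theta^4}>\gamma.\tag{6}$$

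This is possible because the left side tends to 2γ. Note that θ² > ρ. Define χ ∈ (0,1) by $\theta^2=(\alpha/4)^\chi$.

Put L = log k and m = κn. Since $\delta_n$ is nonincreasing in n, it suffices to treat

$$L^2\le n\le k^{\chi/200}.$$

All o(1) terms refer to k → ∞, uniformly in this range. For large k we have $12L^2\le m\le k^{\chi/100}$.

Call a probability vector on [k] *flat* if all its entries are at most m⁻².

### 4.1 Codebooks

Let ψ(u) be u minus its truncation to $[-B\sqrt m,B\sqrt m]$. This function is odd and 1-Lipschitz, and $|\psi'(u)|\le|u|/(B\sqrt m)$ almost everywhere.

**Lemma 5.** For large k there are distinct vectors $s_1,\dots,s_k,t_1,\dots,t_k\in\mathbb R^m$ with the following properties, where (a)–(c) also hold for the $t_y$.

- (a) $|s_x|^2\le2m$ for all x.
- (b) $\mathbb E\max_x\langle s_x,Z\rangle\ge(1-o(1))\sqrt{2Lm}$, for Z standard Gaussian in $\mathbb R^m$.
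- (c) $\|\sum_xp_xs_xs_x^{\mathsf T}\|_{op}\le(2+o(1))L$ for all flat p.
- (d) $|\sum_{x,y}p_xq_y\,\psi(s_x^{\mathsf T}Mt_y)|\le16L/B+2$ for all flat p, q and all matrices M with $\|M\|_{op}\le1$.

*Proof.* Take independent standard Gaussian vectors. We show that each property holds with probability 1 − o(1).

Put a = m². Flat vectors are convex combinations of uniform laws on a-element sets, so it suffices to check (c) and (d) for those laws.

(a) This follows from (G1) and a union bound, since m ≥ 12L².

(b) The left side is a $\sqrt m$-Lipschitz function of the codebook. Its mean is 𝔼|Z| times the expected maximum of k independent standard normals, which is $(1-o(1))\sqrt{2Lm}$. Apply (G1).

(c) Fix an a-set A. By (G1) and (G2), the matrix with rows $(s_x)_{x\in A}$ has norm at most $\sqrt a+\sqrt m+\sqrt{2aL}$, except with probability $k^{-a}$. There are at most $k^a/a!$ such sets. This gives (c) with the bound $(2+\sqrt{2L})^2$.

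(d) Condition on vectors $t_y$ that satisfy (a) and (c). Fix M and an a-set A′, and put

$$\Phi(s)=\frac1a\sum_{y\in A'}\psi(s^{\mathsf T}Mt_y),\qquad\Sigma=\frac1a\sum_{y\in A'}Mt_yt_y^{\mathsf T}M^{\mathsf T}.$$

Then Φ is odd, so it has Gaussian mean zero. Also tr Σ ≤ 2m and $\|\Sigma\|_{op}\le3L$. For a unit vector v, Cauchy–Schwarz gives

$$\langle\nabla\Phi(s),v\rangle^2\le\Big(\frac1a\sum_{y\in A'}\psi'(s^{\mathsf T}Mt_y)^2\Big)\,v^{\mathsf T}\Sigma v\le\frac{3L}{B^2m}\,s^{\mathsf T}\Sigma s .$$

Apply (G3) with λ = B/2, noting that 3π²/32 < 1:

$$\mathbb Ee^{B\Phi(s)/2}\le\mathbb Ee^{(L/m)s^{\mathsf T}\Sigma s}\le e^{2(L/m)\operatorname{tr}\Sigma}\le e^{4L}.$$

The middle step holds because the eigenvalues of (L/m)Σ are at most 3L²/m ≤ 1/4, and $(1-2x)^{-1/2}\le e^{2x}$ on [0,1/4].

The $s_x$ are independent, so for each a-set A,

$$\Pr\Big(\frac1a\sum_{x\in A}\Phi(s_x)\ge\frac{16L}B\Big)\le e^{4aL-8aL}=k^{-4a}.$$

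The operator-norm unit ball has a (1/m)-net of size at most $(3m)^{m^2}\le k^a$. A union bound over A, A′ and this net leaves a failure probability of at most $k^{-a}$.

By (a), moving M by 1/m changes each $s_x^{\mathsf T}Mt_y$ by at most 2. This proves the one-sided bound for every M. Replacing M by −M gives the other side. ∎

### 4.2 The target law

Let Z and Z′ be standard Gaussian vectors in $\mathbb R^m$, jointly Gaussian with $\mathbb EZZ'^{\mathsf T}=\rho I$. Let Q be the law of

$$X=\arg\max_x\langle s_x,Z\rangle,\qquad Y=\arg\max_y\langle t_y,Z'\rangle .$$

Then $Q\in\mathcal S_\infty$, by the argument of [2]. Take mean-zero, unit-variance functions of U and of V with correlation ρ. Their normalized sums over m disjoint blocks converge in law to (Z,Z′), and the boundaries of the argmax cells are null sets.

Let $\omega=\mathbb E\max_x\langle s_x,Z\rangle$. If X = x, then either $\langle s_x,Z\rangle\ge\omega/2$ or the maximum is below ω/2. By (G1), (a) and (b), for large k,

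$$\Pr(X=x)\le2e^{-\omega^2/16m}\le k^{-1/10}.\tag{7}$$

The same bound holds for Y.

Let $\varepsilon=d_{TV}(Q,\mathcal S_n)$. Start from a nearest law in $\mathcal S_n$, and let each party correct its output marginal. This gives $Q'\in\mathcal S_n$ with the same marginals as Q and with $d_{TV}(Q,Q')\le3\varepsilon$. We compare

$$C=\mathbb E_Q[s_Xt_Y^{\mathsf T}]\qquad\text{and}\qquad C'=\mathbb E_{Q'}[s_Xt_Y^{\mathsf T}].$$

### 4.3 The comparison

**Step 1: conditional laws are usually flat.** Let f be any of the four simplex-valued strategies: the two Gaussian ones for Q, or the two n-letter ones for Q′. Put $w_d=\sum_xw_d(f_x)$, so that $\sum_dw_d\le1$. By (1) with β = α, and by (7),

$$\sum_d(\alpha/4)^dw_d\le\sum_x(\mathbb Ef_x)^{3/2}\le k^{-1/20}.$$

Hölder's inequality gives $\sum_d\theta^{2d}w_d\le k^{-\chi/20}\le m^{-5}$. A non-flat vector p has $|p|^2>m^{-4}$. So, by Markov's inequality, a random probability vector p satisfies

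$$\mathbb E|p|^2\le\sum_d\theta^{2d}w_d\quad\Longrightarrow\quad\Pr(p\text{ is not flat})\le1/m.\tag{8}$$

We use (8) in two ways.

First, it applies to $p=\Gamma_\theta f$. For either protocol (f,g), define

$$F=\sum_x(\Gamma_\theta f_x)\,s_x,\qquad G=\sum_y(\Gamma_\theta g_y)\,t_y .$$

For any probability vector p, $|\sum p_xs_x|^2\le\|\sum p_xs_xs_x^{\mathsf T}\|_{op}$. Using (c) when p is flat and (a) otherwise,

$$\|F\|^2,\ \|G\|^2\le(2+o(1))L.\tag{9}$$

Second, both Q and Q′ are mixtures 𝔼[p⊗q] in which p and q are both flat with probability at least 1 − 2/m.

- For Q, write $Z=\sqrt\rho\,Z_0+\sqrt{1-\rho}\,Z_1$ and $Z'=\sqrt\rho\,Z_0+\sqrt{1-\rho}\,Z_2$, with independent standard Gaussians, and condition on Z₀. Then $p=\Gamma_{\sqrt\rho}f(Z_0)$, and (8) applies because ρ ≤ θ².
- For Q′, condition on W, so that p = 𝔼[f | W]. For a mean-zero function φ of one letter, $\|\mathbb E[\varphi(U_i)|W_i]\|^2\le\frac{1+\rho^2}2\|\varphi\|^2\le\theta^2\|\varphi\|^2$. Tensorizing over the Efron–Stein components gives the hypothesis of (8).

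The same arguments apply to q.

**Step 2: total variation controls C − C′.** Fix M with $\|M\|_{op}\le1$. Split $s_X^{\mathsf T}Mt_Y$ into its truncation and its ψ-part.

The expectations of the truncation under Q and Q′ differ by at most $2B\sqrt m\cdot3\varepsilon$. The ψ-part is at most 2m in absolute value, by (a). So (d) and the mixture representations bound its expectation under either law, in absolute value, by

$$16L/B+2+(2/m)(2m)=16L/B+6.$$

The nuclear norm is dual to the operator norm, and B = 64/γ. Hence

$$\|C-C'\|_*\le6B\sqrt m\,\varepsilon+\gamma L/2+12.\tag{10}$$

**Step 3: C is nearly scalar.** Take F and G from the Gaussian protocol. Let $\Lambda(z)=\sqrt{2L/m}\,z$, so that ‖Λ‖² = 2L. Since $\Gamma_\theta$ is self-adjoint and $\Gamma_\theta\Lambda=\theta\Lambda$, property (b) gives

$$\mathbb E\langle F,\Lambda\rangle=\theta\sqrt{2L/m}\;\omega\ge(2\theta-o(1))L .$$

Together with (9), this gives ‖F − Λ‖² ≤ (4(1−θ) + o(1))L. The same bound holds for G.

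Since $\Gamma_\rho=\Gamma_\theta\Gamma_{\rho/\theta^2}\Gamma_\theta$, we have $C=\mathbb E[F(\tilde Z)G(\tilde Z')^{\mathsf T}]$, where $\tilde Z$ and $\tilde Z'$ are standard Gaussian vectors with correlation ρ/θ². Replace F and then G by Λ, and use (5):

$$\Big\|C-\frac{2\rho L}{\theta^2m}I\Big\|_*\le\big(4\sqrt2\sqrt{1-\theta}+o(1)\big)L\le6\sqrt{1-\theta}\,L.\tag{11}$$

**Step 4: C′ is nearly of rank 1 + bn.** Now take F and G from the n-letter protocol. Let T : L²(ν) → L²(μ) be the conditional expectation operator of P. Let $T_\theta$ equal T on constants and θ⁻²T on mean-zero functions. Then $T^{\otimes n}=\Gamma_\theta T_\theta^{\otimes n}\Gamma_\theta$, so

$$C'_{ij}=\langle F_i,T_\theta^{\otimes n}G_j\rangle .$$

The singular values of $T_\theta$ are 1 and the numbers λᵢ(P)/θ² < 1 for i ≥ 2. Those of $T_\theta^{\otimes n}$ are their n-fold products. Apart from the value 1 and bn copies of ρ/θ², all these products are at most σ/θ⁴.

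So $T_\theta^{\otimes n}$ is an operator of rank at most 1 + bn plus an operator of norm at most σ/θ⁴. By (5) and (9), there is a matrix C₁ with

$$\operatorname{rank}C_1\le1+bn,\qquad\|C'-C_1\|_*\le(2\sigma/\theta^4+o(1))L.\tag{12}$$

**Conclusion.** Restricting to the kernel of C₁ shows that

$$\Big\|\frac{2\rho L}{\theta^2m}I-C_1\Big\|_*\ge\frac{2\rho L}{\theta^2m}(m-1-bn)\ge2\rho\Big(1-\frac{1+b}\kappa\Big)L .$$

With (11), (12) and (6), this gives $\|C-C'\|_*\ge\gamma L$ for large k. By (10),

$$6B\sqrt m\,\varepsilon\ge\gamma L/2-12\ge\gamma L/3.$$

Therefore

$$\delta_n(k)\ge\varepsilon\ge\frac{\gamma^2}{1152\sqrt\kappa}\cdot\frac{\log k}{\sqrt n}.\qquad∎$$

**Proof of the Corollary.** The upper bound is immediate from Theorem 1. For the lower bound, take c ≤ 1 as in Theorem 2, and let $k^{-c/4}\le\varepsilon\le c/4$. For large k, every $n<c^2\varepsilon^{-2}\log^2k$ is at most $k^c$, so Theorem 2 gives $\delta_n(k)>\varepsilon$. ∎

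## 5. Scope

The hypothesis 0 < ρ < 1 in Theorem 2 is necessary. If ρ = 0, only product laws arise and $\delta_n=0$. If ρ = 1, then $\delta_n\le k^2e^{-\alpha n}$, as shown in Section 3.

Theorem 2 does not cover fixed k with n → ∞. Theorem 1 gives the rate $O(n^{-1/2})$ there, and I do not know whether that rate can be improved. The factor 150α⁻³ has not been optimized.
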